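\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{note}{Note}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Zero}{\mathbf{O}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
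\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Rate--Complexity Tradeoff of Multigroup ML-Decodable Space-Time Block Codes\\ with Non-Vanishing Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space-time block code (STBC) is multigroup ML-decodable if its real symbols fall into groups that can be decoded separately. The size $\lambda$ of the largest group governs the decoding complexity. This paper studies the largest rate possible for $n$ transmit antennas and a given ratio $x=\lambda/n$. Let $R^*(x)$ equal $\frac12+x$ for $x\le\frac12$, $1$ for $\frac12\le x\le1$, and $\frac12(x+1/x)$ for $x\ge1$. It is shown that every delay-optimal STBC with a non-vanishing determinant (NVD) has rate at most $R^*(x)$, whatever its weight matrices. For arbitrary delay, the same bound is proved for $\frac12\le x\le1$ and for $x\ge(3+\sqrt5)/2$. It is also proved for $x\le\frac12$ when the weight matrices are unitary with cubic shaping. NVD codes attain $R^*(x)$ at every $x=1/(2m)$ and at every rational $x\ge1$. Thus rate one is available with groups of size $n/2$, while no NVD code of any delay exceeds rate one unless it has a group larger than $n$. It also follows that the fast-decodable $4\times2$ and $8\times2$ codes of Srinath and Rajan have the least complexity that conditional group decoding allows for a delay-optimal rate-$2$ NVD code. In the two remaining ranges of $x$, only weaker bounds are obtained for long NVD codes.
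\end{abstract}

\begin{IEEEkeywords}
Cyclic division algebra, fast-decodability, Hurwitz--Radon orthogonality, multigroup decodability, non-vanishing determinant, space-time block codes.
\end{IEEEkeywords}

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}\hline
$x=\lambda/n$ & NVD, $T=n$ & NVD, any $T$ & Evenly spread, any $T$ & Rate of the codes in Section \ref{sec_con}\\ \hline\hline
$x\le\frac12$ & $jx+2^{-j}$ if $x\le2^{-j}$ & $1$ & $\frac12+x$ &
$jx+2^{-j}$ at $x=2^{-j}$ ($T=n$); \ $\frac12+x$ at $x=\frac1{2m}$\\ \hline
$\frac12\le x\le1$ & $1$ & $1$ & $1$ & $1$ ($n$ even)\\ \hline
$1<x<\frac{3+\sqrt5}2$ & $\frac12(x+\frac1x)$ & $\min(x,\frac32)$ & $\min(x,\frac32)$ & $\frac12(x+\frac1x)$ ($x$ rational)\\ \hline
$x\ge\frac{3+\sqrt5}2$ & $\frac12(x+\frac1x)$ & $\frac12(x+\frac1x)$ & $\frac12(x+\frac1x)$ & $\frac12(x+\frac1x)$ ($x$ rational)\\ \hline
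\end{tabular}
\vspace{2mm}
\caption{Upper bounds proved in this paper on the rate of an STBC with $n$ antennas, delay $T$ and groups of at most $\lambda$ real symbols. The codes in the last column are NVD and evenly spread.}
\label{tab1}
\hrule
\end{table*}

\section{Introduction and Background}\label{sec_intro}
The design of space-time block codes \cite{TSC} has been pulled in two directions. Orthogonal designs \cite{SMA}, \cite{TJC} let the receiver decode each real symbol separately, but the rates of the known designs fall to $1/2$ as the number of antennas $n$ grows \cite{Liang}. Codes from cyclic division algebras (CDAs) \cite{SRS}, \cite{ESK} have rate $n$ and a non-vanishing determinant (NVD) \cite{BRV}, but their symbols must be decoded jointly. Multigroup ML-decodable codes lie in between. Examples are the coordinate interleaved designs \cite{KhR}, the four-group decodable codes of rate one \cite{Dao}, \cite{KaR}, and the codes of rate greater than one in \cite{Ren}, \cite{NaR}.

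The same structure underlies fast-decodability \cite{BHV}. In the NVD codes for multiple input, double output (MIDO) systems built by Vehkalahti, Hollanti and Oggier \cite{VHO} and by Srinath and Rajan \cite{SR}, the receiver enumerates some of the symbols, and the rest form a multigroup decodable code. The complexity of such a scheme depends on how many symbols can be placed in groups of a given size.

This leads to a basic question: how large can the rate be if no group has more than $\lambda$ real symbols? The answers known to us concern restricted classes of codes. For square codes with unitary weight matrices, the maximum rate was found for $\lambda=2$ in \cite{KSR}, for $\lambda=3,4$ in \cite{BaR}, and for Clifford unitary weight designs in \cite{RaR}. Berhuy, Markin and Sethuraman \cite{BMS} bounded the number of groups of a square code, and the complexity of codes of rate $n$. For non-square codes, the bounds of \cite{Liang} and \cite{WX} concern orthogonal designs. Karmakar, Srinath and Rajan \cite{KSR} listed three open cases: square codes with non-unitary weights, rectangular codes, and larger groups. In this paper we treat all three. We find that the ratio $x=\lambda/n$ controls the rate through the function
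\begin{equation}\label{curve}
R^*(x)=\begin{cases}
\frac12+x, & 0<x\le\frac12,\\[1mm]
1, & \frac12\le x\le1,\\[1mm]
\frac12\left(x+\frac1x\right), & x\ge1.
\end{cases}
\end{equation}

\subsection{Contributions and paper organization}
The results are collected in Table \ref{tab1}.
\begin{enumerate}
\item For NVD codes with arbitrary weight matrices and arbitrary delay, we prove $R\le R^*(x)$ when $\frac12\le x\le1$ and when $x\ge(3+\sqrt5)/2$ (Theorem \ref{thm1}). A rate $R>1$ therefore requires $\lambda>n$, and a rate $R>3/2$ requires $\lambda\ge n(R+\sqrt{R^2-1})$.
\item For codes of any delay with unitary weight matrices and cubic shaping, we prove the same bounds, together with $R\le\frac12+x$ (Theorem \ref{thm2}).
\item For delay-optimal NVD codes, we prove $R\le R^*(x)$ for every $x$, with a sharper bound for small $x$ (Theorem \ref{thm3}).
\item We construct NVD codes that attain $R^*(x)$ at every rational $x\ge1$ (Proposition \ref{prop2}). Codes of a known type attain it at $x=1/(2m)$ and on the flat part.
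\item We obtain a lower bound on the complexity of conditional group decoding (Theorem \ref{thm4}). The $4\times2$ and $8\times2$ codes of \cite{SR} meet it.
\end{enumerate}

Section \ref{sec_model} contains the system model and definitions. Section \ref{sec_frame} develops the tools and states the bounds, and Section \ref{sec_con} gives the matching codes. Fast-decodable codes are treated in Section \ref{sec_ml}, known codes are examined in Section \ref{sec_comp}, and Section \ref{sec_disc} says what is left open. The longer proofs are in the appendices.

\subsection*{Notation}
\begin{itemize}
\item Matrices and vectors are in bold. $\A^H$ is the conjugate transpose, $\Vert\A\Vert$ is the Frobenius norm, and $\A\preceq\B$ means that $\B-\A$ is positive semidefinite.
\item Calligraphic letters denote \emph{real} vector spaces of matrices, with inner product $\mathrm{Re}\tr(\A\B^H)$. Their dimensions are taken over $\R$.
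\item $U$, $W$ and $Z$ denote \emph{complex} spaces of column vectors. Their dimensions are taken over $\C$.
\item $\Pm_U$ is the orthogonal projector onto $U$, and $U\ominus U'=U\cap U'^\perp$.
\item $\mathrm{Herm}(k)$ is the real space of $k\times k$ Hermitian matrices.
\end{itemize}

\section{System Model and Definitions}\label{sec_model}
The channel is $\mathbf{Y}=\sqrt\rho\,\mathbf{H}\Sm+\mathbf{N}$, where $\mathbf{H}$ is known to the receiver and $\mathbf{N}$ is white Gaussian noise. A linear STBC for $n$ transmit antennas with delay $T$ has codewords
\begin{equation*}
\Sm=\sum_{i=1}^K s_i\A_i,\qquad s_i\in\sqrt M\textrm{-PAM}.
\end{equation*}
The weight matrices $\A_i\in\C^{n\times T}$ are linearly independent over $\R$. Any rotation of the constellation is absorbed in them. The rate is $R=K/(2T)$ complex symbols per channel use, and the code is \emph{delay-optimal} if $T=n$.

\begin{definition}({\it HR-orthogonality}) Two spaces $\V,\V'\subset\C^{n\times T}$ are Hurwitz--Radon (HR) orthogonal if $\A\B^H+\B\A^H=\Zero$ for all $\A\in\V$ and $\B\in\V'$.
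\end{definition}

HR-orthogonality implies
\begin{equation}\label{realorth}
\mathrm{Re}\left[(\A^H\h)^H(\B^H\h)\right]=0\quad\textrm{for all }\h\in\C^n.
\end{equation}
Taking the trace in the definition shows that $\V$ and $\V'$ are also orthogonal in the ordinary sense.

\begin{definition}({\it Multigroup decodable STBC} \cite{KaR}) Suppose that the weight matrices are partitioned into $g\ge1$ groups whose real spans $\V_1,\dots,\V_g$ are pairwise HR-orthogonal. Put $\lambda_l=\dim\V_l$. The \emph{group size} is $\lambda=\max_l\lambda_l$, and we write $x=\lambda/n$.
\end{definition}

The ML metric of such a code is a sum of one term per group, so decoding needs $\mathcal{O}(M^{\lambda/2})$ evaluations. HR-orthogonality is also necessary for this splitting to hold on every channel \cite{BMS}.

\begin{definition}({\it Non-vanishing determinant} \cite{BRV}) The STBC is NVD if $\det(\Sm\Sm^H)$ is bounded away from zero over all nonzero $\Sm=\sum_is_i\A_i$ with integer $s_i$.
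\end{definition}

\begin{definition}({\it Evenly spread STBC}) A multigroup decodable STBC is evenly spread if each $\V_l$ has an orthonormal basis $\{\B_i\}$ with
\begin{equation}\label{spread}
\sum_i\B_i\B_i^H\preceq\frac{\lambda_l}{n}\I,\qquad \sum_i\B_i^H\B_i\preceq\frac{\lambda_l}{n}\I.
\end{equation}
\end{definition}

The sums in \eqref{spread} do not depend on the choice of orthonormal basis.

\begin{note}
A code with unitary weight matrices and cubic shaping is evenly spread. Indeed, after scaling, its weight matrices are orthonormal and $\A_i\A_i^H=\I/n$, so that $\A_i^H\A_i\preceq\I/n$.
\end{note}

\section{Mathematical Framework}\label{sec_frame}
For $\V\subset\C^{n\times T}$ and subspaces $U\subset\C^T$ and $W\subset\C^n$, put
\begin{align*}
\V[U,W]&=\{\A\in\V~|~\A(U^\perp)\subset W\},\\
\V[U]&=\V[U,0],\qquad \V|_U=\{\A\Pm_U~|~\A\in\V\}.
\end{align*}
So $\V[U]$ consists of the matrices that use only the time directions in $U$, and $\V|_U$ is what $\V$ transmits in those directions. Clearly,
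\begin{equation}\label{rn}
\dim\V|_U=\dim\V-\dim\V[U^\perp].
\end{equation}

\begin{definition}({\it Bounded space}) For $y>0$, the space $\V$ is $y$-bounded if
\begin{equation*}
\dim\V[U,W]\le y\,(\dim U+\dim W)\quad\textrm{for all }U,W.
\end{equation*}
\end{definition}

The first lemma turns the NVD property into this linear-algebraic condition.

\begin{lemma}\label{lem1}
If a multigroup decodable STBC is NVD or evenly spread, then each $\V_l$ is $(\lambda_l/n)$-bounded, and hence $x$-bounded.
\end{lemma}

Lemma \ref{lem1} is proved in Appendix \ref{app1}.

\subsection{The rank of one group at one receive antenna}
The next lemma is a standard observation on matrices of maximal rank, which goes back to Flanders \cite{Fl}.

\begin{lemma}\label{lem2}
Let $\Phi_\h$ be a family of real-linear maps between two finite-dimensional spaces, depending linearly on $\h\in\C^n$. Suppose that $\Phi_\h$ has the largest rank in the family. Then $\Phi_{\h'}(\ker\Phi_\h)\subset\im\Phi_\h$ for every $\h'$.
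\end{lemma}
\begin{IEEEproof}
The rank is constant near $\h$. So any $a\in\ker\Phi_\h$ extends to a smooth curve $a(s)\in\ker\Phi_{\h+s\h'}$ for small real $s$. Differentiating at $s=0$ gives $\Phi_{\h'}a=-\Phi_\h\,\dot a(0)$.
\end{IEEEproof}

Let $\V^H\h=\{\A^H\h~|~\A\in\V\}$. Up to conjugation, this real subspace of $\C^T$ is the set of signals that $\V$ produces at a receive antenna with channel $\h^H$.

\begin{lemma}\label{lem3}
For all $\h$ in a dense open subset of $\C^n$, the following hold.
\begin{enumerate}
\item If $\V$ is $y$-bounded, then $\dim\V\le\max(1,y)\dim\V^H\h$.
\item If $\dim\V\le2$, then $\dim\V=\dim\V^H\h$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app2}.

\subsection{How two HR-orthogonal spaces can overlap}
\begin{lemma}\label{lem4}
Let $\A_1,\dots,\A_N$ and $\E_1,\dots,\E_{N'}$ be two orthonormal families in $\C^{n\times T}$. Then
\begin{equation*}
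\Big|\sum_{i,j}\tr\big[(\A_i\E_j^H)^2\big]\Big|\le\sqrt{NN'}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Put $\alpha_{apbq}=\sum_i\A_i(a,p)\A_i(b,q)$, and define $\beta$ in the same way from the $\E_j$. The sum in the statement equals $\sum\alpha_{apbq}\overline{\beta_{bpaq}}$. Also,
\begin{equation*}
\sum|\alpha_{apbq}|^2=\sum_{i,i'}\big[\tr(\A_i\A_{i'}^H)\big]^2\le N,
\end{equation*}
because the trace is $1$ for $i=i'$ and is purely imaginary otherwise. Likewise $\sum|\beta_{apbq}|^2\le N'$. The Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

The following lemma is the source of the term $1/x$ in \eqref{curve}. A space that places $t$ real symbols per channel use uniformly leaves room for only $1/t$ real symbols per channel use from all other groups together.

\begin{lemma}\label{lem5}
Let $\V,\V'\subset\C^{n\times k}$ be HR-orthogonal. Suppose that $\dim\V=tk>0$ and that $\dim\V[U]\le t\dim U$ for every $U\subset\C^k$. Then $\dim\V'\le k/t$.
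\end{lemma}

Appendix \ref{app3} contains the proof. It combines Lemma \ref{lem4} with a change of metric in time. The change of metric is a real version of operator scaling \cite{Gur}, \cite{King}, and the argument for its existence follows the finiteness criterion for Brascamp--Lieb constants \cite{BCCT}.

In a long code a group need not be uniform in time. We say that $\V$ is \emph{dense on $U$} if $\V=\V[U]$ and $\dim\V|_{U'}\ge\dim U'$ for every $U'\subset U$.

\begin{lemma}\label{lem6}
Let $\V$ be dense on $U$, and let $\V'$ be HR-orthogonal to $\V$.
\begin{enumerate}
\item $\dim\V'|_U\le\dim U$.
\item If $y\ge1$ and $\dim\V[U']\le y\dim U'$ for all $U'\subset U$, then
\begin{equation*}
\dim\V+\dim\V'|_U\le\left(y+1/y\right)\dim U.
\end{equation*}
\end{enumerate}
\end{lemma}

The proof, in Appendix \ref{app4}, applies Lemma \ref{lem5} along a filtration of Harder--Narasimhan type.

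For square codes we also need the classical halving step from the theory of anticommuting matrices, as used in \cite{TiH}, \cite{KSR}, \cite{BMS}. What must be checked here is that it preserves boundedness.

\begin{lemma}\label{lem7}
Let $\V_1,\dots,\V_g\subset\C^{n\times n}$, $g\ge3$, be pairwise HR-orthogonal, each containing an invertible matrix. Then $n$ is even, and there are pairwise HR-orthogonal spaces $\V_3',\dots,\V_g'\subset\C^{\frac n2\times\frac n2}$ with $\dim\V_l'=\dim\V_l$, each containing an invertible matrix. If $\V_l$ is $y$-bounded, then $\V_l'$ is $2y$-bounded.
\end{lemma}

See Appendix \ref{app5} for the proof.

\subsection{Upper bounds on the rate}
Our main theorem places no restriction on the delay or on the number of groups.

\begin{theorem}\label{thm1}
Consider a multigroup decodable STBC that is NVD or evenly spread. Then
\begin{equation}\label{b1}
R\le\max(1,x).
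\end{equation}
If $x\ge1$, then also
\begin{equation}\label{b2}
R\le\max\left\{\frac32,\ \frac12\Big(x+\frac1x\Big)\right\}.
\end{equation}
In particular, $R\le R^*(x)$ for $\frac12\le x\le1$ and for $x\ge\frac{3+\sqrt5}{2}$.
\end{theorem}

Theorem \ref{thm1} is proved in Appendix \ref{app6}. The idea behind \eqref{b2} is to split each group into a dense part and a remainder. The dense parts of different groups occupy orthogonal time subspaces, on which Lemma \ref{lem6} allows at most $x+1/x$ real symbols per channel use. At most three real symbols per channel use fit in the rest.

\begin{theorem}\label{thm2}
An evenly spread STBC of any delay has $R\le\frac12+x$.
\end{theorem}
\begin{IEEEproof}
Take an orthonormal basis of each $\V_l$. Together they form an orthonormal family $\B_1,\dots,\B_K$. Let $\Om_l$ be the sum of $\B_i^H\B_i$ over group $l$, and let $\Om=\sum_l\Om_l$. Write $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ for the sums of $\Vert\B_i\B_j^H\Vert^2$ over ordered pairs in the same group and in different groups. Then $\tr\Om=K$ and $\tr\Om^2=\Sigma_{\rm in}+\Sigma_{\rm out}$. By \eqref{spread},
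\begin{equation*}
\Sigma_{\rm in}=\sum_l\tr\Om_l^2\le xK.
\end{equation*}
For any pair, $\mathrm{Re}\tr[(\B_i\B_j^H)^2]\le\Vert\B_i\B_j^H\Vert^2$. For a pair from different groups, $\B_i\B_j^H$ is skew-Hermitian, so this trace equals $-\Vert\B_i\B_j^H\Vert^2$. Lemma \ref{lem4}, with both families equal to $\{\B_i\}$, now gives $-K\le\Sigma_{\rm in}-\Sigma_{\rm out}$. Since $\Om$ is a $T\times T$ Hermitian matrix, we obtain, as in the Welch bound,
\begin{equation*}
K^2/T\le\tr\Om^2\le K+2\Sigma_{\rm in}\le(1+2x)K.
\end{equation*}
Dividing by $2K$ gives the result.
\end{IEEEproof}

\begin{theorem}\label{thm3}
A delay-optimal NVD code satisfies
\begin{enumerate}
\item $R\le\frac12(x+1/x)$, and
\item $R\le jx+2^{-j}$ for every integer $j\ge0$ with $x\le2^{-j}$.
\end{enumerate}
Hence $R\le R^*(x)$ for every $x$.
\end{theorem}
\begin{IEEEproof}
1) Let $\V_1$ be a largest group, so that $\dim\V_1=xn$. By Lemma \ref{lem1}, we may apply Lemma \ref{lem5} with $k=n$, $t=x$ and $\V'=\sum_{l\ge2}\V_l$. This gives $K\le xn+n/x$.

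2) Consider any pairwise HR-orthogonal, $x$-bounded subspaces of $\C^{n\times n}$, each of dimension at most $xn$ and containing an invertible matrix. We show by induction on $j$ that, if $x\le2^{-j}$, their dimensions add up to at most $2jxn+2^{1-j}n$.

For $j=0$ this is \eqref{b1}, whose proof uses only boundedness. Let $j\ge1$. The claim is trivial if there are at most two spaces. Otherwise, Lemma \ref{lem7} removes two of them and gives a system of the same kind with parameters $n/2$ and $2x\le2^{-(j-1)}$. The total dimension is then at most $2xn+2(j-1)xn+2^{1-j}n$, as claimed.

The last assertion follows from 1) and the cases $j=0,1$ of 2).
\end{IEEEproof}

For single-complex-symbol decodable codes, that is, for $\lambda\le2$, the NVD property is not needed. The next corollary settles the first problem of \cite{KSR} for full-diversity codes: non-unitary weights do not raise the rate.

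\begin{corollary}\label{cor1}
Let $n=T=2^a$ with $a\ge1$. A full-diversity STBC with $\lambda\le2$ and arbitrary weight matrices has $R\le a/2^{a-1}$.
\end{corollary}
\begin{IEEEproof}
Full diversity makes every weight matrix invertible. We show $K\le4a$ by induction on $a$, for any system of HR-orthogonal spaces of dimension at most $2$ that each contain an invertible matrix. For $a=1$, Lemma \ref{lem3}(2) and \eqref{realorth} give $K\le2T=4$. For $a>1$, either $g\le2$ and $K\le4$, or Lemma \ref{lem7} gives $K\le4+4(a-1)$.
\end{IEEEproof}

\section{STBC Construction}\label{sec_con}
\subsection{Rates up to one}
The codes in this range are block-diagonal codes of the kind used in \cite{KhR}, \cite{Dao}, \cite{KaR}, \cite{RaR}. We record the construction to check its properties.

\begin{proposition}\label{prop1}
Suppose that there is an orthogonal design for $p$ antennas with rate $R_0$ and delay $T_0$. Then, for every $\lambda\ge1$, there is an evenly spread NVD code with $n=\lambda p$, $T=\lambda T_0$, group size $\lambda$ and rate $R_0$.
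\end{proposition}
\begin{IEEEproof}
Let $\mathbf{C}_1,\dots,\mathbf{C}_g$ be the weight matrices of the design. They are HR-orthogonal and $\mathbf{C}_l\mathbf{C}_l^H=\I$. Take a totally real number field of degree $\lambda$ with embeddings $\sigma_1,\dots,\sigma_\lambda$, and put
\begin{equation*}
\Sm=\sum_{l=1}^g\mathrm{diag}[\sigma_1(a_l),\dots,\sigma_\lambda(a_l)]\otimes\mathbf{C}_l,
\end{equation*}
where the $a_l$ are algebraic integers of the field. Group $l$ consists of the $\lambda$ coordinates of $a_l$ in an integral basis. If $a_l\neq0$, then $\det(\Sm\Sm^H)\ge\prod_j\sigma_j(a_l)^{2p}\ge1$. The $\lambda$ matrices with $\mathbf{C}_l/\sqrt p$ in one diagonal block and zeros elsewhere form an orthonormal basis of $\V_l$ that satisfies \eqref{spread}.
\end{IEEEproof}

For $p=2m$, Liang's designs \cite{Liang} have $R_0=\frac12+\frac1{2m}$. So Theorem \ref{thm2} is tight whenever $n/\lambda$ is an even integer. The Alamouti code, $p=2$, gives rate one with $\lambda=n/2$, so the flat part of $R^*$ is attained for every even $n$. For $p=2^j$, the square designs of \cite{TiH} have $R_0=(j+1)/2^j$. They show that Theorem \ref{thm3}(2) is tight at $x=2^{-j}$.

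\subsection{Rates above one}
\begin{proposition}\label{prop2}
Let $k_1\ge k_2\ge1$ and $n=k_1k_2$. There is a delay-optimal, evenly spread, two-group decodable NVD code with $x=k_1/k_2$ and $R=\frac12(x+1/x)$.
\end{proposition}

The codewords are
\begin{equation}\label{tensor}
\Sm=\X_1\otimes\I_{k_2}+i\,\I_{k_1}\otimes\X_2,
\end{equation}
where $\X_l$ runs over a lattice of Hermitian $k_l\times k_l$ matrices in a CDA. The two groups have sizes $k_1^2$ and $k_2^2$. The details are in Appendix \ref{app7}. For $k_2=1$, the real spans are those of the unbalanced square codes of \cite{Ren}. The CDAs are of the type used in \cite{ESK}, with a non-norm element of modulus one.

\begin{example}
For $(k_1,k_2)=(3,2)$ we get a $6\times6$ NVD code of rate $13/12$ with groups of sizes $9$ and $4$. For $(k_1,k_2)=(6,2)$ we get a $12\times12$ NVD code of rate $5/3$ with groups of sizes $36$ and $4$. By Theorem \ref{thm1}, no NVD code for $12$ antennas with $\lambda\le36$ has a higher rate, however long its delay.
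\end{example}

\section{ML-decoding Complexity}\label{sec_ml}
Now consider an STBC of rate $R$ that need not be multigroup decodable. Suppose that $K_0$ of its $K$ real symbols form a multigroup decodable subcode with group size $\lambda$. A \emph{conditional group decoder} enumerates the other $K-K_0$ symbols and, for each choice, decodes the groups separately. It uses $\mathcal{O}(M^{e/2})$ evaluations, where
\begin{equation*}
e=K-K_0+\lambda.
\end{equation*}
Hard-limiting one symbol in each group lowers this to $\mathcal{O}(M^{(e-1)/2})$. This is the measure of complexity used in \cite{SR}.

\begin{theorem}\label{thm4}
Suppose that the STBC is delay-optimal and NVD, or that it has any delay and the subcode is evenly spread. Then
\begin{equation*}
e\ge\left(2R-\tfrac32\right)n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $x=\lambda/n$. We first show that the rate $K_0/(2T)$ of the subcode is at most $\frac34+\frac x2$.

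A subcode of an NVD code is NVD. So in the first case Theorem \ref{thm3} applies, and $R^*(x)\le\frac34+\frac x2$ for all $x$. In the second case, use Theorem \ref{thm2} for $x\le\frac12$, \eqref{b1} for $\frac12\le x\le\frac32$, and \eqref{b2} for $x\ge\frac32$.

In both cases $T\ge n$. In the second case this follows by taking the trace of the right-hand inequality in \eqref{spread}. If $x\le2R-\frac32$, then
\begin{equation*}
e\ge T\left(2R-\tfrac32-x\right)+xn\ge\left(2R-\tfrac32\right)n.
\end{equation*}
Otherwise $e\ge\lambda>(2R-\frac32)n$.
\end{IEEEproof}

The bound $R^*(x)\le\frac34+\frac x2$ is an equality only at $x=\frac12$. So the best conditional decoder leaves a rate-one subcode with groups of size $n/2$. This is exactly what the block-diagonal Alamouti structure of the QAM codes in \cite{SR} provides.

\section{Comparison with Existing STBCs}\label{sec_comp}
\subsection{Fast-decodable MIDO codes}
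For $R=2$, Theorem \ref{thm4} shows that conditional group decoding with hard-limiting has order at least $M^{5n/4-1/2}$. Table \ref{tab2} compares this with the complexities reported in \cite[Table I]{SR}. The codes $\mathcal{S}_{4\times2}$ and $\mathcal{S}_{8\times2}$ are optimal in this sense. For $6$ and $12$ antennas, the bound equals the complexity listed there for variants of the codes of \cite{VHO}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$n$ & Theorem \ref{thm4} & $\mathcal{S}_{n\times2}$ of \cite{SR} & Lowest listed in \cite{SR}\\ \hline\hline
$4$ & $M^{4.5}$ & $M^{4.5}$ & $M^{4.5}$\\ \hline
$6$ & $M^{7}$ & $M^{8.5}$ & $M^{7}$\\ \hline
$8$ & $M^{9.5}$ & $M^{9.5}$ & $M^{9.5}$\\ \hline
$12$ & $M^{14.5}$ & $M^{17.5}$ & $M^{14.5}$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Order of conditional group decoding for delay-optimal rate-$2$ NVD codes.}
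\label{tab2}
\end{table}

\subsection{Multigroup decodable codes of rate at most one}
The four-group decodable codes of \cite{Dao}, \cite{KaR} have rate one and $\lambda=n/2$. Theorems \ref{thm2} and \ref{thm3} show that smaller groups are impossible at rate one, both for evenly spread codes of any delay and for delay-optimal NVD codes.

For $\lambda=2$, Theorem \ref{thm2} gives $R\le\frac12+\frac2n$, with equality possible when $4$ divides $n$. This answers the question of \cite{KSR} on rectangular codes within the evenly spread class. For $n=2^a$ and $\lambda=2,4$, Theorem \ref{thm3} gives the values $a/2^{a-1}$ and $(a-1)/2^{a-2}$ of \cite{KSR} and \cite{BaR}, with NVD in place of their assumption of unitary weights.

\subsection{Multigroup decodable codes of rate above one}
Natarajan and Rajan \cite{NaR} constructed delay-optimal, full-diversity codes with two equal groups and rate $n/4+1/n$ for even $n$. These have $x=R$, so they lie above $R^*$ when $n\ge4$. Hence NVD cannot be replaced by full diversity in Theorem \ref{thm3}. It also follows that no choice of lattices can make these codes NVD.

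\begin{corollary}
A delay-optimal STBC of rate greater than one with $g\ge2$ groups of equal size is never NVD.
\end{corollary}
\begin{IEEEproof}
If it were, \eqref{b1} would give $\lambda>n$. Theorem \ref{thm3}(1) would then give $K\le\lambda+n^2/\lambda<2\lambda$, which contradicts $K=g\lambda$.
\end{IEEEproof}

\section{Discussion}\label{sec_disc}
We have related the rate of a multigroup decodable STBC to its group size through the curve $R^*$. The curve bounds all delay-optimal NVD codes. Longer delay gives no gain on its flat part or at rates above $3/2$.

Two ranges are not settled when $T>n$. For $1<x<(3+\sqrt5)/2$ we have proved only $R\le\min(x,\frac32)$. For $x<\frac12$ we have proved $R\le\frac12+x$ for evenly spread codes, but only $R\le1$ for general NVD codes. We expect $R^*$ to be the correct bound in both ranges, but have no proof. Finally, Theorem \ref{thm4} concerns decoders with one stage of conditioning. It says nothing about nested conditioning or about the average complexity of sphere decoding.

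\appendices

\section{Proof of Lemma \ref{lem1}}\label{app1}
Fix $U$ and $W$. Put $\Tc=\V_l[U,W]$, $d=\dim\Tc$ and $r=\dim U+\dim W$. We must show that $dn\le\lambda_lr$.

{\it Evenly spread codes.} Every $\A\in\Tc$ satisfies $\A\Pm_{U^\perp}=\Pm_W\A\Pm_{U^\perp}$. Therefore
\begin{equation*}
\Vert\A\Vert^2\le\Vert\A\Pm_U\Vert^2+\Vert\Pm_W\A\Vert^2.
\end{equation*}
Sum this over an orthonormal basis of $\Tc$, and extend the sum on the right to an orthonormal basis of $\V_l$. By \eqref{spread}, the result is $d\le(\lambda_l/n)r$.

{\it NVD codes.} The claim is trivial if $r\ge n$ or $d=0$, so assume $r<n$ and $d>0$. Every matrix in $\Tc$ has rank at most $r$, and $\V_l$ contains a matrix of rank $n$. Hence $d<\lambda_l$.

For $\tau\ge1$, consider the set of matrices $\A+\B$ with $\A\in\Tc$, with $\B$ in the orthogonal complement of $\Tc$ in $\V_l$, and with
\begin{equation*}
\Vert\A\Vert\le c\,\tau^{\lambda_l-d},\qquad\Vert\B\Vert\le c\,\tau^{-d}.
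\end{equation*}
This is a symmetric convex body whose volume does not depend on $\tau$. Fix $c$ large. By Minkowski's convex body theorem, for every $\tau$ the body contains a nonzero integer combination $\Sm=\A+\B$ of the weight matrices of group $l$.

The $r$ largest singular values of $\Sm$ are at most $2c\,\tau^{\lambda_l-d}$. Since $\A$ has rank at most $r$, the other $n-r$ are at most $c\,\tau^{-d}$. So
\begin{equation*}
\det(\Sm\Sm^H)^{1/2}\le(2c)^n\,\tau^{\lambda_lr-dn}.
\end{equation*}
Letting $\tau\to\infty$, the NVD property forces $\lambda_lr\ge dn$.

\section{Proof of Lemma \ref{lem3}}\label{app2}
Define $\Phi_\h:\V\to\C^T$ by $\Phi_\h(\A)=\A^H\h$. The set $\Gamma$ of vectors $\h$ at which $\Phi_\h$ has maximal real rank is open and dense. On $\Gamma$ the kernel has a constant dimension $\kappa$, and $\dim\V^H\h=\dim\V-\kappa$. Both claims hold if $\kappa=0$, so let $\kappa>0$.

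Among all pairs $(\h,\A_0)$ with $\h\in\Gamma$ and $\A_0\in\ker\Phi_\h$, choose one for which the rank $r\ge1$ of $\A_0$ is largest. Let $U=\im\A_0^H$ and $W=\im\A_0$. Both have dimension $r$, and $U^\perp=\ker\A_0$. By Lemma \ref{lem2}, $U\subset\im\Phi_\h$. Hence, with $\Tc=\Phi_\h^{-1}(U)$,
\begin{equation}\label{tang}
2r\le\dim\V-\kappa,\qquad\dim\Tc=2r+\kappa.
\end{equation}
In particular $\dim\V\ge3$, which proves the second claim.

We now show that $\Tc\subset\V[U,W]$. Let $\A_1\in\Tc$, and choose $\h'$ with $\A_1^H\h=-\A_0^H\h'$. Extend $\A_0$ to a smooth curve $\A(s)\in\ker\Phi_{\h+s\h'}$. Differentiating shows that $\A_1-\dot\A(0)$ lies in $\ker\Phi_\h$. Extend this difference to a smooth curve $\B(s)\in\ker\Phi_{\h+s\h'}$, and replace $\A(s)$ by $\A(s)+s\B(s)$. We then have $\dot\A(0)=\A_1$.

By the choice of $r$, the rank of $\A(s)$ equals $r$ for small $s$. So any $\vv\in\ker\A_0$ extends to a smooth curve $\vv(s)\in\ker\A(s)$. Differentiating gives $\A_1\vv=-\A_0\dot\vv(0)\in W$. Thus $\A_1\in\V[U,W]$.

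If $\V$ is $y$-bounded, we conclude that $2r+\kappa\le2yr$. Hence $y>1$, and \eqref{tang} gives
\begin{equation*}
\kappa\le(y-1)\,2r\le(y-1)(\dim\V-\kappa).
\end{equation*}
This says that $\dim\V\le y\,(\dim\V-\kappa)$, which is the first claim.

\section{Proof of Lemma \ref{lem5}}\label{app3}
Put $N=tk$ and fix a basis of $\V$. For a positive definite $k\times k$ matrix $\G$, let $\Delta(\G)$ be the Gram determinant of this basis for the inner product $\mathrm{Re}\tr(\A\G\B^H)$. Define
\begin{equation*}
F(\G)=\log\Delta(\G)-t\log\det\G.
\end{equation*}

{\bf 1)} {\it $F$ is bounded below.} Write $\G=\sum_p\gamma_p\vv_p\vv_p^H$, where $\gamma_1\ge\dots\ge\gamma_k>0$ and $(\vv_p)$ is an orthonormal basis. The real and imaginary parts of the entries of $\A\vv_1,\dots,\A\vv_k$ are $2nk$ linear functionals of $\A\in\V$. For a set $J$ of $N$ of them, let $m_J$ be their determinant on the fixed basis, and let $d_p(J)$ be the number that come from $\A\vv_p$. The Cauchy--Binet formula gives
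\begin{equation*}
\Delta(\G)=\sum_Jm_J^2\prod_p\gamma_p^{d_p(J)}.
\end{equation*}

Call $J$ admissible if $d_1(J)+\dots+d_p(J)\ge tp$ for all $p$. Equality then holds at $p=k$, and summation by parts gives $\prod_p\gamma_p^{d_p(J)}\ge\prod_p\gamma_p^t$.

By \eqref{rn} and the hypothesis, the functionals from $\A\vv_1,\dots,\A\vv_p$ span a space of dimension at least $tk-t(k-p)=tp$. Choosing independent functionals greedily, in the order of $p$, therefore yields an admissible $J$ with $m_J\ne0$. So the sum of $m_J^2$ over admissible $J$ is a positive continuous function of the basis $(\vv_p)$. By compactness of the unitary group, it is at least some $c>0$. Hence $F\ge\log c$.

{\bf 2)} {\it Change of metric.} A smooth function that is bounded below on a complete Riemannian manifold has points at which its gradient is arbitrarily small \cite{Ek}. We apply this to $F$, using the $GL_k(\C)$-invariant metric on positive definite matrices.

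Given $\G$, let $\A_1,\dots,\A_N$ be an orthonormal basis of $\V\G^{1/2}$, and put $\Om=\sum_i\A_i^H\A_i$. For Hermitian $\X$,
\begin{equation*}
\frac{d}{ds}F\big(\G^{1/2}e^{s\X}\G^{1/2}\big)\Big|_{s=0}=\tr[(\Om-t\I)\X].
\end{equation*}
So, for every $\epsilon\in(0,t)$, we can choose $\G$ with $\Om\succeq(t-\epsilon)\I$.

{\bf 3)} {\it Conclusion.} The spaces $\V\G^{1/2}$ and $\V'\G^{-1/2}$ are HR-orthogonal. Let $\E_1,\dots,\E_{N'}$ be an orthonormal basis of the latter. Each $\A_i\E_j^H$ is skew-Hermitian, so Lemma \ref{lem4} gives
\begin{align*}
(t-\epsilon)N'&\le\sum_j\tr(\E_j\Om\E_j^H)=\sum_{i,j}\Vert\A_i\E_j^H\Vert^2\\
&=-\sum_{i,j}\tr\big[(\A_i\E_j^H)^2\big]\le\sqrt{tkN'}.
\end{align*}
Letting $\epsilon\to0$, we get $N'\le k/t$.

\section{Proof of Lemma \ref{lem6}}\label{app4}
We use induction on $\dim U$. The case $U=0$ is trivial. Otherwise, choose a nonzero $U_1\subset U$ that maximizes
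\begin{equation*}
t=\frac{\dim\V[U_1]}{\dim U_1},
\end{equation*}
and put $u_1=\dim U_1$. Since $\V$ is dense on $U$, we have $t\ge1$. In case 2) we also have $t\le y$.

Identify $U_1$ with $\C^{u_1}$. The spaces $\V[U_1]$ and $\V'|_{U_1}$ are HR-orthogonal, and $\V[U_1]$ satisfies the hypothesis of Lemma \ref{lem5} by the maximality of $t$. Hence $\dim\V'|_{U_1}\le u_1/t\le u_1$. In case 2), since $t+1/t$ increases for $t\ge1$,
\begin{equation*}
\dim\V[U_1]+\dim\V'|_{U_1}\le(y+1/y)\,u_1.
\end{equation*}

Now put $U_2=U\ominus U_1$, $\V_2=\V|_{U_2}$ and $\V_2'=\V'[U_1^\perp]$. For $U'\subset U_2$ we have $\V_2|_{U'}=\V|_{U'}$, so $\V_2$ is dense on $U_2$. The maximality of $t$ also gives
\begin{equation*}
\dim\V_2[U']=\dim\V[U_1\oplus U']-tu_1\le t\dim U'.
\end{equation*}
For $\A\in\V$ and $\B\in\V_2'$ we have $\A\B^H=\A\Pm_{U_2}\B^H$. So $\V_2$ and $\V_2'$ are HR-orthogonal, and the induction hypothesis applies to them on $U_2$. Finally,
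\begin{align*}
\dim\V&=\dim\V[U_1]+\dim\V_2,\\
\dim\V'|_U&=\dim\V'|_{U_1}+\dim\V_2'|_{U_2}.
\end{align*}
Adding the estimates for $U_1$ and $U_2$ proves both claims.

\section{Proof of Lemma \ref{lem7}}\label{app5}
Multiplying all the spaces on the left by one invertible matrix preserves HR-orthogonality and boundedness. So we may assume that $\I\in\V_1$. The matrices in $\V_2,\dots,\V_g$ are then skew-Hermitian, and matrices from two different spaces among these anticommute.

Take an invertible $\mathbf{C}\in\V_2$. Let $W_+$ and $W_-$ be the sums of the positive and of the negative eigenspaces of the Hermitian matrix $i\mathbf{C}$. A matrix in $\V_l$, $l\ge3$, anticommutes with $\mathbf{C}$, so it maps $W_+$ into $W_-$ and $W_-$ into $W_+$. As $\V_3$ contains an invertible matrix, $\dim W_\pm=n/2$. In an orthonormal basis adapted to $W_+\oplus W_-$, each matrix of $\V_l$ has the form
\begin{equation*}
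\A=\begin{bmatrix}\Zero&\B\\-\B^H&\Zero\end{bmatrix}.
\end{equation*}
Let $\V_l'$ be the space of the blocks $\B$. The map $\A\mapsto\B$ is injective and preserves invertibility. The upper left block of the HR relation shows that the spaces $\V_l'$ are HR-orthogonal.

Finally, let $U\subset W_-$ and $W\subset W_+$, and suppose that $\B$ maps $W_-\ominus U$ into $W$. Then $\B^H$ maps $W_+\ominus W$ into $U$. So $\A\in\V_l[W\oplus U,W\oplus U]$. If $\V_l$ is $y$-bounded, this gives $\dim\V_l'[U,W]\le2y(\dim U+\dim W)$.

\section{Proof of Theorem \ref{thm1}}\label{app6}
By Lemma \ref{lem1}, every $\V_l$ is $x$-bounded. Choose one $\h$ for which Lemma \ref{lem3} holds for all the groups. By \eqref{realorth}, the spaces $\V_l^H\h$ are mutually orthogonal in $\C^T\cong\R^{2T}$. Their dimensions add up to at most $2T$, so $K\le2T\max(1,x)$. This is \eqref{b1}. We now assume $x\ge1$ and prove \eqref{b2}.

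{\bf 1)} {\it The dense parts.} For each $l$, let $U_l\subset\C^T$ maximize $\dim\V_l[U]-\dim U$, and have the least dimension among the maximizers. Put $\D_l=\V_l[U_l]$ and $\Pm_l=\Pm_{U_l}$.

If $0\neq U'\subset U_l$, then $U_l\ominus U'$ is not a maximizer. Hence
\begin{equation}\label{dense}
\dim\D_l|_{U'}=\dim\D_l-\dim\V_l[U_l\ominus U']>\dim U'.
\end{equation}
In particular, $\D_l$ is dense on $U_l$. If $Z\subset U_l^\perp$, maximality gives
\begin{equation}\label{light}
\dim\V_l[U_l\oplus Z]-\dim\D_l\le\dim Z.
\end{equation}

{\bf 2)} {\it The spaces $U_l$ are mutually orthogonal.} Let $l\ne m$, and suppose that $\Pm_l\Pm_m$ has rank $k>0$. Put $U'=\Pm_lU_m\subset U_l$ and $U''=\Pm_mU_l\subset U_m$. Both have dimension $k$.

For $\B\in\D_m$, the columns of $\B^H$ lie in $U_m$, so those of $\Pm_l\B^H$ lie in $U'$. That is,
\begin{equation}\label{proj}
\Pm_l\B^H=\Pm_{U'}\B^H.
\end{equation}
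Therefore $\A\B^H=\A\Pm_{U'}\B^H$ for $\A\in\D_l$, and so $\D_l|_{U'}$ is HR-orthogonal to $\D_m$. By \eqref{dense}, $\D_l|_{U'}$ is dense on $U'$. Lemma \ref{lem6}(1) gives $\dim\D_m|_{U'}\le k$.

On the other hand, by \eqref{proj}, a matrix $\B\in\D_m$ vanishes on $U'$ exactly when it vanishes on $U_l$. Since $\B=\B\Pm_m$, this happens exactly when it vanishes on $U''$. So $\dim\D_m|_{U'}=\dim\D_m|_{U''}$, which exceeds $k$ by \eqref{dense}. This is a contradiction.

Thus $\Pm=\sum_l\Pm_l$ is an orthogonal projector, of rank $u=\sum_l\dim U_l$.

{\bf 3)} {\it Removing the dense parts.} Let $e_l$ be the dimension of $\big(\sum_{m\ne l}\V_m\big)\big|_{U_l}$. Lemma \ref{lem6}(2), with $y=x$, gives
\begin{equation}\label{heavy}
\sum_l(\dim\D_l+e_l)\le(x+1/x)\,u.
\end{equation}
Choose a complement $\Lc_l$ of $\D_l$ in $\V_l$. Let $\Lc$ be the space of tuples $(\B_1,\dots,\B_g)$, with $\B_l\in\Lc_l$, such that
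\begin{equation}\label{cons}
\sum_{m\ne l}\B_m\Pm_l=\Zero\quad\textrm{for every }l.
\end{equation}
For each $l$, \eqref{cons} imposes at most $e_l$ independent real linear conditions. So
\begin{equation}\label{dimL}
\dim\Lc\ge K-\sum_l(\dim\D_l+e_l).
\end{equation}

{\bf 4)} {\it The rank of the remainder.} Define $\Phi_\h:\Lc\to\bigoplus_lU_l^\perp$, with values in the external direct sum, by
\begin{equation*}
\Phi_\h(\B_1,\dots,\B_g)=\big((\I-\Pm_l)\B_l^H\h\big)_{l=1}^g.
\end{equation*}
Put $\B=\sum_l\B_l$. By \eqref{realorth}, $\Vert\B^H\h\Vert^2=\sum_l\Vert\B_l^H\h\Vert^2$. By \eqref{cons}, $\Pm_l\B^H\h=\Pm_l\B_l^H\h$. Using step 2), we obtain
\begin{equation*}
\Vert(\I-\Pm)\B^H\h\Vert^2=\sum_l\Vert(\I-\Pm_l)\B_l^H\h\Vert^2.
\end{equation*}
So $\Phi_\h$ has the same kernel as a real-linear map into a complex space of dimension $T-u$. Its real rank is therefore at most $2(T-u)$.

{\bf 5)} {\it The kernel of the remainder.} Fix $\h$ at which $\Phi_\h$ has maximal rank, and let $\Nc=\ker\Phi_\h$. Let $Z$ be the real span of all $\Phi_{\h'}(\Nc)$, $\h'\in\C^n$. It is a complex subspace, because $\Phi_{i\h'}=i\Phi_{\h'}$. By Lemma \ref{lem2}, $Z\subset\im\Phi_\h$. Hence $\dim Z\le T-u$.

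Let $\Nc_l\subset\Lc_l$ be the space of $l$th components of those tuples in $\Nc$ whose first $l-1$ components vanish. Define $Z_l\subset U_l^\perp$ from $Z$ in the same way. Then $\dim\Nc=\sum_l\dim\Nc_l$ and $\dim Z=\sum_l\dim Z_l$.

If $\B_l\in\Nc_l$, then $(\I-\Pm_l)\B_l^H\h'\in Z_l$ for all $\h'$. This means that $\B_l\in\V_l[U_l\oplus Z_l]$. Since $\Nc_l\cap\D_l=0$, \eqref{light} gives $\dim\Nc_l\le\dim Z_l$. Therefore $\dim\Nc\le T-u$.

{\bf 6)} {\it Conclusion.} Steps 4) and 5) give $\dim\Lc\le3(T-u)$. With \eqref{heavy} and \eqref{dimL},
\begin{equation*}
K\le(x+1/x)\,u+3(T-u)\le T\max\{3,\,x+1/x\}.
\end{equation*}
This is \eqref{b2}. For $x\ge1$, we have $x+1/x\ge3$ exactly when $x\ge(3+\sqrt5)/2$.

\section{Proof of Proposition \ref{prop2}}\label{app7}
We first show that $\mathrm{Herm}(k)$ has a basis whose nonzero integer combinations have determinants bounded away from zero. This is clear for $k=1$, so let $k\ge2$.

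Choose a prime $p\equiv1\pmod{2k}$. Let $F$ be the subfield of degree $k$ of the $p$th cyclotomic field. It is real and cyclic over $\Q$. Put $L=F(i)$, and let $\sigma$ generate $Gal(L/\Q(i))$. Since $L$ is abelian over $\Q$, $\sigma$ commutes with complex conjugation.

By Dirichlet's theorem, there is a prime $q\equiv1\pmod4$ that is a primitive root modulo $p$. Write $q=\pi\bar\pi$ in $\mathbb{Z}[i]$, and put $\gamma=\pi/\bar\pi$. The prime $q$ is inert in $F$ and $\pi$ has residue field $\mathbb{F}_q$, so $\pi$ is inert in $L$. The $\pi$-adic valuation of any norm from $L$ is thus a multiple of $k$, while that of $\gamma$ is $1$. So none of $\gamma,\dots,\gamma^{k-1}$ is a norm, and $(L/\Q(i),\sigma,\gamma)$ is a division algebra \cite{SRS}.

Its standard matrix representation $\mathfrak{D}\subset\C^{k\times k}$ is generated by the matrices $\mathrm{diag}[a,\sigma(a),\dots,\sigma^{k-1}(a)]$, $a\in L$, and a cyclic shift matrix with one nonzero entry equal to $\gamma$ and the others equal to $1$. The algebra $\mathfrak{D}$ has dimension $2k^2$ over $\Q$ and spans $\C^{k\times k}$ over $\R$. The determinants of its nonzero elements are nonzero elements of $\Q(i)$.

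The shift matrix is unitary because $|\gamma|=1$, and the set of diagonal matrices above is closed under conjugation. So $\mathfrak{D}$ is closed under conjugate transposition. It follows that the Hermitian elements of $\mathfrak{D}$ have a $\Q$-basis $\E_1,\dots,\E_{k^2}$, which is also an $\R$-basis of $\mathrm{Herm}(k)$. The polynomial $\det(\sum_js_j\E_j)$ takes rational values at rational points, so its coefficients are rational. It vanishes at no nonzero integer point. Its absolute value at such points is therefore at least the reciprocal of a common denominator of its coefficients.

Use such bases for $\X_1$ and $\X_2$ in \eqref{tensor}. The matrices $\X_1\otimes\I$ and $\I\otimes\X_2$ are Hermitian and commute. So the two groups are HR-orthogonal, and
\begin{equation*}
\Sm\Sm^H=\X_1^2\otimes\I+\I\otimes\X_2^2.
\end{equation*}
Hence $\det(\Sm\Sm^H)$ is at least each of $\det(\X_1)^{2k_2}$ and $\det(\X_2)^{2k_1}$, and the code is NVD. It has $\lambda=k_1^2$ and $K=k_1^2+k_2^2$, which give the stated $x$ and $R$.

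Finally, the squares of an orthonormal basis of $\mathrm{Herm}(k)$ add up to $k\I$. So both sums in \eqref{spread} equal $(k_1/k_2)\I$ for the first group and $(k_2/k_1)\I$ for the second. The code is therefore evenly spread.

\end{document}
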